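\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of long term regularity for Euler--Maxwell]{A short proof of long term regularity for the one-fluid Euler--Maxwell system in 3D with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ionescu and Lie proved that small, smooth, localized perturbations of a constant equilibrium of the one-fluid Euler--Maxwell system in 3D stay regular for a time inversely proportional to the size of the initial vorticity. We give a short proof of their theorem, under weaker hypotheses, which does not rely on the global theory of irrotational solutions.

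Besides two unweighted Sobolev norms, the only quantity we propagate is the rate at which the linear profile converges in $L^2$. The analysis of resonances is then reduced to one $L^2$ estimate for a pair of free waves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the ions of a plasma can be treated as a fixed uniform background, the electrons move as a compressible fluid, driven by pressure and by the electromagnetic field that they generate. For a quadratic pressure law, and in the units of \cite{IoLi}, this motion is governed by the one-fluid Euler--Maxwell system on $\R^3$,
\begin{equation}\label{EM}
\begin{cases}
\p_tn+\Div((1+n)v)=0,\\
\p_tv+v\cdot\nabla v+d\nabla n+E+v\times B=0,\\
\p_tE-\nabla\times B-(1+n)v=0,\\
\p_tB+\nabla\times E=0,
\end{cases}
\end{equation}
subject to two conditions which the evolution preserves,
\begin{equation}\label{constr}
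\Div B=0,\qquad \Div E+n=0.
\end{equation}
Here $1+n$ and $v$ are the density and the velocity of the electrons, $E$ and $B$ are the electric and magnetic fields, and $\sqrt d\in(0,1)$ is the ratio of the speed of sound to the speed of light.

Since $v\cdot\nabla v=\nabla|v|^2/2-v\times(\nabla\times v)$, the \emph{vorticity} $Y:=B-\nabla\times v$ satisfies
\begin{equation}\label{vort}
\p_tY=\nabla\times(v\times Y)=-v\cdot\nabla Y+Y\cdot\nabla v-Y\Div v.
\end{equation}
It is carried by the fluid and does not disperse. The question is how long a small solution stays smooth when $Y\neq0$.

\subsection{The main theorem}

\begin{definition}
Let $(\Omega_1,\Omega_2,\Omega_3):=x\times\nabla$ and $\Omega^\gamma:=\Omega_1^{\gamma_1}\Omega_2^{\gamma_2}\Omega_3^{\gamma_3}$. Fix $N:=100$ and $a:=49/50$. For scalar or vector-valued functions on $\R^3$ we set $\|g\|_{H^m}^2:=\sum_{|\alpha|\le m}\|\p^\alpha g\|_{L^2}^2$ and
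\begin{equation*}
\|g\|_{\mathcal H^m}:=\sum_{|\alpha|+|\gamma|\le m}\|\p^\alpha\Omega^\gamma g\|_{L^2},\qquad
\|g\|_Z:=\|g\|_{H^N}+\sup_{R\ge1}R^{a}\|g\|_{L^2(|x|\ge R)}.
\end{equation*}
\end{definition}

Our purpose is to give a short proof of the following result.

\begin{theorem}[Ionescu--Lie \cite{IoLi}]\label{ILThm}
Let $d\in(0,1)$, $N_1:=52$, and $\beta:=10^{-6}$. There exists $\bar\eps=\bar\eps(d)>0$ such that the following holds. If $(n_0,v_0,E_0,B_0)$ satisfies \eqref{constr} and
\begin{gather}
\|(n_0,v_0,E_0,B_0)\|_{\mathcal H^{N}}+\|(1+|x|^2)^{(1+\beta)/2}(1-\Delta)^3(n_0,v_0,E_0,B_0)\|_{\mathcal H^{N_1}}\le\bar\eps,\label{IL1}\\
\|(1+|x|^2)^{1/4}Y_0\|_{\mathcal H^{N_1}}\le\delta_0\le\bar\eps,\qquad Y_0:=B_0-\nabla\times v_0,\label{IL2}
\end{gather}
then \eqref{EM}--\eqref{constr} has a unique solution in $C([0,\bar\eps/\delta_0]:\mathcal H^N)$ with these initial data.
\end{theorem}

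We prove a more general statement, in which nothing is assumed on the size of the angular derivatives and the vorticity carries no weight. We write $u:=(\sqrt d\,n,v,E,B)$.

\begin{theorem}\label{MainThm}
For every $d\in(0,1)$ there exists $\eps_*>0$ such that the following holds. Suppose that $0<\delta\le\eps\le\eps_*$, and that $u_0$ satisfies \eqref{constr} and
\begin{equation}\label{data}
\|u_0\|_Z\le\eps,\qquad\|Y_0\|_{H^2}\le\delta.
\end{equation}
Then \eqref{EM}--\eqref{constr} has a unique solution $u\in C([0,\eps/\delta]:H^N)$ with $u(0)=u_0$, and $\|u(t)\|_{H^N}\le2\eps$, $\|Y(t)\|_{H^2}\le2\delta$ on this interval. If $u_0\in\mathcal H^N$, then $u\in C([0,\eps/\delta]:\mathcal H^N)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ILThm}, assuming Theorem \ref{MainThm}]
The kernel of $(1-\Delta)^{-3}$ is absolutely integrable against $1+|x|$, so \eqref{IL1} gives $\|(1+|x|)u_0\|_{L^2}\lesssim\bar\eps$. Thus \eqref{IL1}--\eqref{IL2} imply \eqref{data} with $\eps=C\bar\eps$ and $\delta=C\delta_0$, for one and the same constant $C$. In particular $\eps/\delta=\bar\eps/\delta_0$. If $\delta_0=0$, then every $\delta\in(0,\eps]$ is admissible and the solution is global.
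\end{proof}

\begin{remark}
(i) We quote only classical facts: the local theory of symmetric hyperbolic systems, the Sobolev and Moser inequalities, the kernel bound for Mikhlin multipliers, and stationary phase, including the Klein--Gordon dispersive estimate.

(ii) The argument of \cite{IoLi} yields information that is not part of Theorem \ref{ILThm}, such as uniform bounds in $\mathcal H^N$, weighted bounds for $Y$, and the rate $t^{-1-\beta}$ for the dispersive components. We do not prove these. Our decay estimate, Proposition \ref{Decay}, is integrated in time.
\end{remark}

\subsection{Previous work on long-term regularity}

For $Y=0$ the system reduces to two quasilinear Klein--Gordon equations with different speeds. Germain \cite{Ge} observed that such systems have space-time resonances, in the sense of Germain--Masmoudi--Shatah \cite{GeMaSh} and Gustafson--Nakanishi--Tsai \cite{GuNaTs}, which no null structure removes. Global irrotational solutions of \eqref{EM} were constructed by Germain--Masmoudi \cite{GeMa} for generic speeds, and by Ionescu--Pausader \cite{IoPa} for all speeds and with integrable decay. Later work covers the two-fluid system \cite{GuIoPa}, general multispeed systems \cite{De}, and dimension two \cite{DeIoPa}. Starting with \cite{IoPa}, these proofs propagate atomic norms designed to accommodate the output of the resonances.

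Two other lines of work are close to ours. Bernicot--Germain \cite{BeGe} proved estimates for the Duhamel term generated by two free waves with weighted data and generic resonances; Proposition \ref{Bilinear} is an estimate of this kind. Strichartz estimates were combined with weak spatial weights, for quasilinear problems with a single speed, by Zheng \cite{Zh} and Hou--Yin \cite{HoYi}.

\subsubsection{Nontrivial vorticity}
The proof of Theorem \ref{ILThm} in \cite{IoLi} uses rotation vector-fields, a norm that measures the distance to the resonant spheres, weighted estimates for $Y$, and an analysis of the resonances between $Y$ and the dispersive variables. Sun \cite{Su} later showed that lifespan bounds of this type, with no weight on the vorticity, follow by energy estimates around a global irrotational solution with integrable decay. He treats the Euler--Korteweg and two-fluid systems and notes that the method applies to \eqref{EM}. That argument takes the irrotational theorem (here, \cite{IoPa}) as an input, and most of the work lies in that theorem. The proof below includes the irrotational case.

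\subsection{Main ideas of the proof}

As in \cite{IoLi}, the energy estimates for $u$ and $Y$ close once the dispersive part of the solution is controlled in $L^1_tL^\infty_x$. We also borrow from that paper the observation that $\delta\le\eps/t$ on the time interval under consideration. The difference lies in how decay is obtained. Let $V$ be the linear profile of $u$. Our bootstrap assumption is, in essence,
\begin{equation}\label{rate}
\|V(t)-V(s)\|_{L^2}\lesssim\eps(1+s)^{-a},\qquad s\le t.
\end{equation}
The argument has four steps.

\begin{itemize}
\item \emph{Localization.} By finite speed of propagation, $V(R)$ is small for $|x|\ge4R$. By \eqref{rate}, the profile changes by only $O(\eps R^{-a})$ after time $R$. Hence $V$ is bounded in $Z$, and no weight is ever applied to the Duhamel formula.

\item \emph{Decay.} A weight of order $a<1$ does not give an integrable pointwise rate. Together with the $L^2_tL^\infty_x$ Strichartz estimate, however, it gives the bound $\tau^{-1/10}$ in $L^1([\tau,2\tau]:L^\infty)$. We can therefore stay below the order $1$, at which the resonant spheres would have to be built into the norm.

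\item \emph{Freezing.} Because of this gain, any error of size $\tau^{-9/10}$ in $H^1$ can be discarded when proving \eqref{rate} on $[\tau,2\tau]$. This disposes of the time dependence of the profile, of its high frequencies, and of its far tail. The terms containing the vorticity are handled by H\"older's inequality.

\item \emph{Free waves.} What remains is the interaction of two free waves. It is negligible away from the compact set of space-time resonances. Near this set it is estimated by Plancherel's theorem in time.
\end{itemize}

\subsection{Organization}
Section \ref{prelims} contains the notation and the bootstrap proposition. Section \ref{lemmas} deals with the phases and the linear flow. Decay and energy estimates are proved in section \ref{energy}, and the bound \eqref{rate} is improved in sections \ref{improve1} and \ref{improve2}.

\section{Preliminaries}\label{prelims}

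\subsection{Diagonalization}
The system \eqref{EM} reads $\p_tu=Lu+Q(u,u)$, where
\begin{align*}
Lu&:=\big(-\sqrt d\Div v,\ -d\nabla n-E,\ \nabla\times B+v,\ -\nabla\times E\big),\\
Q(u,u')&:=\big(-\sqrt d\,(n\Div v'+v\cdot\nabla n'),\ -v\cdot\nabla v'-v\times B',\ nv',\ 0\big).
\end{align*}
The operator $L$ is skew-adjoint on $L^2$. The components of $Q(u,u')$ are linear combinations of products $u_j\p^\alpha u'_k$ with $|\alpha|\le1$. Let $\mathcal P:=\{e,b,-e,-b\}$ and
\begin{equation*}
c_{\pm e}:=d,\quad c_{\pm b}:=1,\qquad\Lambda_{\pm e}(\xi):=\pm\sqrt{1+d|\xi|^2},\quad\Lambda_{\pm b}(\xi):=\pm\sqrt{1+|\xi|^2}.
\end{equation*}

For $\xi\ne0$ let $P_{\pm e}(\xi)$ be the orthogonal projection of $\mathbb C^{10}$ that keeps the first component and replaces $v,E,B$ by their components parallel to $\xi$. Let $P_{\pm b}:=\mathrm{Id}-P_{\pm e}$. These projections commute with the symbol $L(\xi)$, and a direct computation gives $L^3P_\sigma=-\Lambda_\sigma^2LP_\sigma$. Therefore the multipliers
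\begin{equation*}
\Pi_\sigma:=\tfrac12\big[(iL/\Lambda_\sigma)^2+iL/\Lambda_\sigma\big]P_\sigma\quad(\sigma\in\mathcal P),\qquad\Pi_0:=\mathrm{Id}-\sum_{\sigma\in\mathcal P}\Pi_\sigma
\end{equation*}
are orthogonal projections, $L\Pi_\sigma=-i\Lambda_\sigma\Pi_\sigma$, and $\Pi_0$ projects onto $\ker L$. Their symbols obey the Mikhlin bounds
\begin{equation}\label{Mikhlin}
|\p^\alpha m(\xi)|\lesssim_\alpha|\xi|^{-|\alpha|}\qquad\text{for all }\alpha.
\end{equation}

If $u$ satisfies \eqref{constr}, then its stationary part $\Gamma:=\Pi_0u$ is determined by the vorticity:
\begin{equation}\label{Gamma}
\Gamma=\big(0,\,-\nabla\times(1-\Delta)^{-1}Y,\,0,\,(1-\Delta)^{-1}Y\big),\qquad\text{so}\qquad\|\Gamma\|_{H^3}\lesssim\|Y\|_{H^2}.
\end{equation}
Indeed, $\ker L$ consists of the vectors $(\sqrt d\,n',-\nabla\times B',-d\nabla n',B')$, and the inner product of $u$ with such a vector is $d\la n+\Div E,n'\ra+\la Y,B'\ra$. The vector displayed in \eqref{Gamma} lies in $\ker L$, satisfies \eqref{constr}, and has vorticity $Y$. Its difference with $u$ is thus orthogonal to $\ker L$.

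\subsection{Main notations and definitions}
Implicit constants may depend on $d$ and on fixed cutoff functions. We write $\la t\ra:=1+|t|$. The profiles of a solution, and its dispersive part, are
\begin{equation*}
V(t):=e^{-tL}u(t),\qquad V_\sigma:=\Pi_\sigma V,\qquad U(t):=\sum_{\sigma\in\mathcal P}e^{-it\Lambda_\sigma}V_\sigma(t).
\end{equation*}
Thus $u=U+\Gamma$, $V=\sum_{\sigma\in\mathcal P}V_\sigma+\Gamma$, and
\begin{equation}\label{Duhamel}
\p_tV_\sigma=\Pi_\sigma e^{it\Lambda_\sigma}Q(u,u).
\end{equation}

Fix a smooth function $\varphi:\R^3\to[0,1]$, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. For $R\ge1$ let $g_{\le R}:=\varphi(x/R)g$. We decompose $g=\sum_Rg_R$, where $R$ runs over $1,2,4,\ldots$,
\begin{equation*}
g_1:=g_{\le1},\qquad g_R:=g_{\le R}-g_{\le R/2}\quad(R\ge2).
\end{equation*}
The piece $g_R$ is supported in $\{|x|\le R\}$.

Every loss of derivatives in the dispersive analysis is absorbed by interpolation. If $M\ge1$, $\|h\|_{L^2}\lesssim M^{-a}$, and $\|h\|_{H^N}\lesssim1$, then $\|h\|_{H^m}\lesssim M^{-a(1-m/N)}$ for $0\le m\le N$. In particular
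\begin{equation}\label{interp}
\|h\|_{H^1}\lesssim M^{-97/100},\qquad\|h\|_{H^7}\lesssim M^{-9/10},\qquad\|h\|_{H^{10}}\lesssim M^{-4/5}.
\end{equation}
When $\|g\|_Z\le1$ this applies to $h=g_R$ and to $h=g-g_{\le R}$, with $M=R$.

\subsection{The main bootstrap proposition}

\begin{proposition}\label{Bootstrap}
Let $0<\delta\le\eps\le\eps_*$, with $\eps_*$ small enough, and let $0<T\le\eps/\delta$. Let $u\in C([0,T]:H^N)$ solve \eqref{EM}--\eqref{constr}, with data satisfying \eqref{data}. Suppose that, for $0\le s\le t\le T$ and $\sigma\in\mathcal P$,
\begin{equation}\label{boot}
\|u(t)\|_{H^N}\le3\eps,\qquad\|Y(t)\|_{H^2}\le3\delta,\qquad\|V_\sigma(t)-V_\sigma(s)\|_{L^2}\le\eps\la s\ra^{-a}.
\end{equation}
Then, for the same $s,t,\sigma$,
\begin{equation*}
\|u(t)\|_{H^N}\le2\eps,\qquad\|Y(t)\|_{H^2}\le2\delta,\qquad\|V_\sigma(t)-V_\sigma(s)\|_{L^2}\le\tfrac12\eps\la s\ra^{-a}.
\end{equation*}
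\end{proposition}

The system \eqref{EM} becomes symmetric hyperbolic when its equations are multiplied by $d$, $1+n$, $1$, $1$. Consequently, data that are small in $H^N$ generate a unique solution in $C([0,1]:H^N)\cap C^1([0,1]:H^{N-1})$, see \cite{Ka} or \cite[Chapter 2]{Ma}. The quantity $\sup_{s\le t\le T}\la s\ra^a\|V_\sigma(t)-V_\sigma(s)\|_{L^2}$ is continuous in $T$ and vanishes at $T=0$. So Proposition \ref{Bootstrap} and a continuity argument give Theorem \ref{MainThm}, except for its last assertion, which is Lemma \ref{Rotations}.

Proposition \ref{Bootstrap} is the combination of Propositions \ref{Energy} and \ref{Increment} below.

\section{Some lemmas}\label{lemmas}

\subsection{Multipliers}

\begin{lemma}\label{Mult}
If $m$ satisfies \eqref{Mikhlin}, then $\|m(D)g\|_Z\lesssim\|g\|_Z$.
\end{lemma}

\begin{proof}
The operator is bounded on $L^2$ and $H^N$, and its kernel is $O(|x|^{-3})$ away from the origin \cite[Chapter VI, \S4.4]{St}. If $\|g\|_Z\le1$, then $\|g_{\le R}\|_{L^1}\lesssim R^{3/2-a}$, by the Cauchy--Schwarz inequality on dyadic shells. Hence
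\[
\|m(D)g\|_{L^2(|x|\ge2R)}\lesssim\|g-g_{\le R}\|_{L^2}+R^{-3/2}\|g_{\le R}\|_{L^1}\lesssim R^{-a}.\qedhere
\]
\end{proof}

\subsection{The phase functions}
For $\sigma,\mu,\nu\in\mathcal P$ we define the phase and its set of space-time resonances,
\begin{equation*}
\Phi(\xi,\eta):=\Lambda_\sigma(\xi)-\Lambda_\mu(\xi-\eta)-\Lambda_\nu(\eta),\qquad\mathcal R:=\{(\xi,\eta):\Phi=0,\ \nabla_\eta\Phi=0\}.
\end{equation*}
These sets are described in detail in \cite{IoPa,DeIoPa}. We do not need to locate them, and we prove directly the few properties that we use.

\begin{lemma}\label{Phase}
(i) If $K:=|\xi-\eta|+|\eta|$ is large enough, then $|\Phi|+|\nabla_\eta\Phi|\gtrsim K^{-4}$. In particular, $\mathcal R$ is compact.

(ii) At every point of $\mathcal R$, the matrix $\nabla_\eta^2\Phi$ is invertible and $\nabla_\xi\Phi\ne0$.
\end{lemma}

\begin{proof}
If $\Lambda=\pm\sqrt{1+c|\xi|^2}$ and $w=\nabla\Lambda=c\xi/\Lambda$, then
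\begin{equation}\label{ident}
w\cdot\xi=\Lambda-\Lambda^{-1},\qquad\Lambda^{-2}=1-|w|^2/c,\qquad\nabla^2\Lambda=(c\,\mathrm{Id}-w\otimes w)/\Lambda.
\end{equation}
The eigenvalues of $\nabla^2\Lambda$ are $c/\Lambda$ and $c/\Lambda^3$. Let $\zeta:=\xi-\eta$, so that $\nabla_\eta\Phi=\nabla\Lambda_\mu(\zeta)-\nabla\Lambda_\nu(\eta)$.

(i) We assume that $|\nabla_\eta\Phi|\le c_0K^{-4}$, with $c_0$ small, and show that $|\Phi|\gtrsim K^{-1}$.

\textbf{Case 1: $\mu=\pm\nu$.} Here $\nabla\Lambda_\mu(\zeta)=\nabla\Lambda_\nu(\pm\zeta)$. On the ball of radius $K$ the Hessian of $\Lambda_\nu$ is definite, with eigenvalues of modulus $\gtrsim K^{-3}$. Thus $|\zeta\mp\eta|\lesssim c_0K^{-1}$. Since $\Phi$ is Lipschitz, it suffices to prove that $|\Phi|\gtrsim K^{-1}$ when $\zeta=\pm\eta$ and $|\eta|\approx K$. If $\mu=-\nu$, then $\xi=0$ and $|\Phi|=1$. If $\mu=\nu$, then $\Phi=\Lambda_\sigma(2\eta)-2\Lambda_\nu(\eta)$ and, for large $K$,
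\[
K|\Phi|\gtrsim\big|4\Lambda_\nu(\eta)^2-\Lambda_\sigma(2\eta)^2\big|=\big|3+4(c_\nu-c_\sigma)|\eta|^2\big|\ge3.
\]

\textbf{Case 2: $\mu\ne\pm\nu$.} By symmetry we may take $\mu\in\{b,-b\}$ and $\nu\in\{e,-e\}$. Since $|\nabla\Lambda_\nu|<\sqrt d$, we have $|\nabla\Lambda_\mu(\zeta)|\le(1+\sqrt d)/2<1$. This forces $|\zeta|\lesssim1$ and $|\eta|\approx K$. If $\sigma\ne\nu$, then $|\Phi|\ge|\Lambda_\sigma(\eta)-\Lambda_\nu(\eta)|-O(1)\gtrsim K$. If $\sigma=\nu$, then $|\Phi|\ge\Lambda_b(\zeta)-\sqrt d\,|\zeta|\ge1-\sqrt d$.

(ii) At a point of $\mathcal R$ let $\lambda_1:=\Lambda_\mu(\zeta)$, $\lambda_2:=\Lambda_\nu(\eta)$, and $w:=\nabla\Lambda_\mu(\zeta)=\nabla\Lambda_\nu(\eta)$. Then $\lambda_1+\lambda_2=\Lambda_\sigma(\xi)\ne0$ and
\[
-\nabla^2_\eta\Phi=\frac{c_\mu\mathrm{Id}-w\otimes w}{\lambda_1}+\frac{c_\nu\mathrm{Id}-w\otimes w}{\lambda_2}.
\]
Both numerators are positive definite, so the sum is definite if $\lambda_1\lambda_2>0$. Suppose that $\lambda_1\lambda_2<0$. Then $c_\mu\neq c_\nu$, since otherwise \eqref{ident} would give $\lambda_1+\lambda_2=0$. If, say, $c_\mu>c_\nu$, then $|\lambda_1|\le|\lambda_2|$ by \eqref{ident}. The first term then strictly dominates the second, and the sum is again definite.

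Finally, suppose that $\nabla_\xi\Phi=0$, that is, $\nabla\Lambda_\sigma(\xi)=w$. By \eqref{ident}, the relation $w\cdot\xi=w\cdot\zeta+w\cdot\eta$ becomes $(\lambda_1+\lambda_2)^{-1}=\lambda_1^{-1}+\lambda_2^{-1}$. Hence $\lambda_1^2+\lambda_1\lambda_2+\lambda_2^2=0$, which is impossible.
\end{proof}

\subsection{Linear estimates}
Let $\Lambda=\Lambda_\sigma$, $\sigma\in\mathcal P$. We recall the dispersive estimate (see \cite[Section 2.5]{NaSc})
\begin{equation}\label{disp}
\|e^{-it\Lambda}g\|_{L^\infty}\lesssim\la t\ra^{-3/2}\|(1-\Delta)^2g\|_{L^1}.
\end{equation}
We also use the $TT^*$ argument, which is a consequence of duality and Young's inequality: if operators $S(t)$ satisfy $\|S(t)S(t')^*\|_{L^1\to L^\infty}\le k(t-t')$ for $t,t'\in I$, then
\begin{equation}\label{TT}
\|S(t)g\|_{L^2(I:L^\infty)}\le\|k\|_{L^1}^{1/2}\|g\|_{L^2}.
\end{equation}
The choice $S(t)=e^{-it\Lambda}(1-\Delta)^{-1}$ gives the Strichartz estimate
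\begin{equation}\label{Str}
\|e^{-it\Lambda}g\|_{L^2(\R:L^\infty)}\lesssim\|g\|_{H^2}.
\end{equation}

\begin{lemma}\label{Linear}
If $\|g\|_Z\le1$, $t\in\R$, and $\tau\ge1$, then
\begin{align}
\|e^{-it\Lambda}g\|_{W^{6,4}}&\lesssim\la t\ra^{-3/4},\label{L4}\\
\int_\tau^{2\tau}\|e^{-is\Lambda}g\|_{W^{3,\infty}}\,ds&\lesssim\tau^{-1/10}.\label{L1}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{disp}, $\|e^{-it\Lambda}g_R\|_{W^{m,\infty}}\lesssim\la t\ra^{-3/2}R^{3/2}\|g_R\|_{H^{m+4}}$. Since $\|h\|_{L^4}^2\le\|h\|_{L^2}\|h\|_{L^\infty}$, it follows from \eqref{interp} that
\[
\|e^{-it\Lambda}g_R\|_{W^{6,4}}\lesssim\la t\ra^{-3/4}R^{3/4}\|g_R\|_{H^{10}}\lesssim\la t\ra^{-3/4}R^{-1/20}.
\]
Summation gives \eqref{L4}. Using either \eqref{disp} or \eqref{Str} on each piece, we bound the integral in \eqref{L1} by a constant times
\[
\sum_R\min(\tau^{-1/2}R^{3/2},\tau^{1/2})\|g_R\|_{H^7}\lesssim\sum_{R\le\tau^{2/3}}\tau^{-1/2}R^{3/5}+\sum_{R>\tau^{2/3}}\tau^{1/2}R^{-9/10}\lesssim\tau^{-1/10}.\qedhere
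\]
\end{proof}

At bounded frequencies we need a sharper bound for localized data.

\begin{lemma}\label{LocStr}
Fix a real-valued $\psi\in C_c^\infty(\R^3)$. If $\tau,R\ge1$ and $g$ is supported in $\{|x|\le R\}$, then
\[
\|\psi(D)e^{-it\Lambda}g\|_{L^2([\tau,2\tau]:L^\infty)}\lesssim\omega(R)\|g\|_{L^2},\qquad\omega(R):=\min\big(\tau^{-1}R^{3/2},\,\tau^{-1/2}R^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{disp}, and the second from \eqref{Str} if $R\ge\tau$. Assume $R\le\tau$. Fix a real function $\theta$ with $\widehat\theta\in C_c^\infty$ and $\theta\ge1$ on the unit ball. Then $g=\theta(x/R)g'$ with $\|g'\|_{L^2}\le\|g\|_{L^2}$, and we apply \eqref{TT} to $S(t):=\psi(D)e^{-it\Lambda}\theta(x/R)$.

Let $\mathcal K(x,x')$ be the kernel of $S(t)S(t')^*$, for $t,t'\in[\tau,2\tau]$. Two applications of \eqref{disp} give $|\mathcal K|\lesssim(R/\tau)^3$. On the other hand, writing $\theta(y)^2=\int e^{iy\cdot z}\Theta(z)\,dz$ with $\Theta\in C_c^\infty$, we have
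\[
\mathcal K(x,x')=\frac1{(2\pi)^3}\int\Theta(z)e^{ix\cdot z/R}\int e^{i(x-x')\cdot\xi+i(t'-t)\phi(\xi)}\psi(\xi+z/R)\psi(\xi)\,d\xi\,dz,
\]
where
\[
\phi(\xi):=\Lambda(\xi)-\frac t{t'-t}\big[\Lambda(\xi+z/R)-\Lambda(\xi)\big].
\]
Suppose that $|t-t'|\ge C(\tau/R)^2$, so that also $|t-t'|\ge C\tau/R$. Then each derivative of $\phi-\Lambda$ is $O(1/C)$. For $C$ large, $\phi$ therefore has uniformly bounded derivatives and a uniformly definite Hessian on a ball containing the support of $\psi$. Stationary phase \cite[Chapter VIII]{St} gives $|\mathcal K|\lesssim|t-t'|^{-3/2}$, uniformly in $x,x'$. Thus \eqref{TT} applies with
\[
\|k\|_{L^1}\lesssim(R/\tau)^3(\tau/R)^2+\int_{(\tau/R)^2}^\infty s^{-3/2}\,ds\lesssim R/\tau.\qedhere
\]
\end{proof}

\section{Decay and energy estimates}\label{energy}

\subsection{Localization and decay}
Under the hypotheses of Proposition \ref{Bootstrap}, the formula \eqref{Gamma} and the inequalities $\delta\le\eps$, $\delta T\le\eps$ show that
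\begin{equation}\label{GammaBd}
\|\Gamma(t)\|_{H^3}\lesssim\delta\lesssim\eps\la t\ra^{-1},\qquad t\in[0,T].
\end{equation}

\begin{lemma}\label{Zbound}
Under the hypotheses of Proposition \ref{Bootstrap}, $\|V_\sigma(t)\|_Z\lesssim\eps$ for $t\in[0,T]$ and $\sigma\in\mathcal P$.
\end{lemma}

\begin{proof}
The system \eqref{EM} implies the conservation law $\p_t\mathfrak e+\Div\mathfrak j=0$, where
\[
\mathfrak e:=\tfrac12\big(dn^2+(1+n)|v|^2+|E|^2+|B|^2\big),\qquad\mathfrak j:=(1+n)\big(dn+\tfrac12|v|^2\big)v+E\times B.
\]
Since $\|u\|_{L^\infty}$ is small, $\mathfrak e\approx|u|^2$ and $|\mathfrak j|\le2\mathfrak e$. Hence $\int_{|x|\ge R+2s}\mathfrak e(x,s)\,dx$ is nonincreasing in $s$. The linear flow has the density $|u|^2/2$ and the flux $dnv+E\times B$, whose modulus is at most $|u|^2/2$. The same argument applies to it with speed $1$, in both directions of time. Therefore, for $R\ge1$,
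\[
\|V(s)\|_{L^2(|x|\ge R+3s)}\le\|u(s)\|_{L^2(|x|\ge R+2s)}\lesssim\|u_0\|_{L^2(|x|\ge R)}\le\eps R^{-a}.
\]
Take $s:=\min(t,R)$. By \eqref{boot} and \eqref{GammaBd}, $\|V(t)-V(s)\|_{L^2}\lesssim\eps R^{-a}$; the difference vanishes if $t\le R$. It follows that $\|V(t)\|_{L^2(|x|\ge4R)}\lesssim\eps R^{-a}$. Since also $\|V(t)\|_{H^N}\le3\eps$, we get $\|V(t)\|_Z\lesssim\eps$, and Lemma \ref{Mult} completes the proof.
\end{proof}

\begin{proposition}\label{Decay}
Under the hypotheses of Proposition \ref{Bootstrap}, for $\tau\in[1,T]$ and $I_\tau:=[\tau,\min(2\tau,T)]$,
\begin{equation}\label{decay1}
\int_{I_\tau}\|U(t)\|_{W^{3,\infty}}\,dt\lesssim\eps\tau^{-1/10}.
\end{equation}
Moreover, the function $\mathcal A(t):=\|U(t)\|_{W^{3,\infty}}+\|\Gamma(t)\|_{H^3}$ satisfies
\begin{equation}\label{decay2}
\|u(t)\|_{W^{1,\infty}}\lesssim\mathcal A(t),\qquad\int_0^T\mathcal A(t)\,dt\lesssim\eps.
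\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{Zbound} and \eqref{L4}, $\|U(t)\|_{W^{6,4}}\lesssim\eps\la t\ra^{-3/4}$. By \eqref{GammaBd} and \eqref{interp}, $\|\Gamma(t)\|_{W^{6,4}}\lesssim\|\Gamma(t)\|_{H^7}\lesssim\eps\la t\ra^{-9/10}$. Thus \eqref{Duhamel} gives
\begin{equation}\label{dtV}
\|\p_tV_\sigma(t)\|_{H^5}\lesssim\|u(t)\|_{W^{6,4}}^2\lesssim\eps^2\la t\ra^{-3/2}.
\end{equation}

On $I_\tau$ write $V_\sigma(t)=V_\sigma(\tau)+h(t)$. The contribution of $V_\sigma(\tau)$ to \eqref{decay1} is controlled by \eqref{L1}. For $h$ we subdivide in time, in the spirit of \cite{ChKi}. By \eqref{boot} and \eqref{interp},
\begin{equation}\label{frozen}
\|h(t)\|_{H^7}=\|V_\sigma(t)-V_\sigma(\tau)\|_{H^7}\lesssim\eps\tau^{-9/10},\qquad t\in I_\tau.
\end{equation}
Split $I_\tau$ into $O(\tau^{1/2})$ intervals $J$ of length at most $\tau^{1/2}$, with left endpoints $t_J$. On $J$ we have $h(t)=h(t_J)+\int_J\mathbf 1_{s\le t}\,\p_sh(s)\,ds$. Minkowski's inequality, \eqref{Str}, \eqref{dtV}, and \eqref{frozen} yield
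\[
\|e^{-it\Lambda_\sigma}h(t)\|_{L^2(J:W^{3,\infty})}\lesssim\|h(t_J)\|_{H^5}+\int_J\|\p_sh(s)\|_{H^5}\,ds\lesssim\eps\tau^{-9/10}.
\]
Passing to $L^1(J)$ costs a factor $\tau^{1/4}$, and summing over $J$ costs $\tau^{1/2}$. The contribution of $h$ is therefore $O(\eps\tau^{-3/20})$, which proves \eqref{decay1}. The bounds \eqref{decay2} follow by summation over dyadic $\tau$, using Sobolev embedding, \eqref{GammaBd}, and $\delta T\le\eps$.
\end{proof}

\subsection{The total energy and the vorticity energy}
The next estimates are the standard ones; compare \cite{IoPa,IoLi}.

\begin{proposition}\label{Energy}
Under the hypotheses of Proposition \ref{Bootstrap}, $\|u(t)\|_{H^N}\le2\eps$ and $\|Y(t)\|_{H^2}\le2\delta$ for $t\in[0,T]$.
\end{proposition}

\begin{proof}
For $|\alpha|\le N$ write $n^\alpha:=\p^\alpha n$, and so on. Then
\begin{align*}
(\p_t+v\cdot\nabla)n^\alpha+(1+n)\Div v^\alpha&=r_1,&\p_tE^\alpha-\nabla\times B^\alpha-(1+n)v^\alpha&=r_3,\\
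(\p_t+v\cdot\nabla)v^\alpha+d\nabla n^\alpha+E^\alpha&=r_2,&\p_tB^\alpha+\nabla\times E^\alpha&=0.
\end{align*}
Here $\|r_j\|_{L^2}\lesssim\|u\|_{W^{1,\infty}}\|u\|_{H^N}$, by Moser's inequality \cite[Chapter 2]{Ma},
\[
\|\p^\alpha(fg)-f\p^\alpha g\|_{L^2}\lesssim\|\nabla f\|_{L^\infty}\|g\|_{H^{N-1}}+\|f\|_{H^N}\|g\|_{L^\infty}.
\]
We test the equations for $n^\alpha,v^\alpha,E^\alpha,B^\alpha$ against $dn^\alpha$, $(1+n)v^\alpha$, $E^\alpha$, $B^\alpha$ (after the usual mollification if $|\alpha|=N$). The curl terms cancel, and so do the terms $(1+n)v^\alpha\cdot E^\alpha$. We integrate by parts in the transport terms and in $d(1+n)\Div(n^\alpha v^\alpha)$. Since $\|\p_tn\|_{L^\infty}\lesssim\|u\|_{W^{1,\infty}}$, the energy
\[
\mathcal E:=\sum_{|\alpha|\le N}\int_{\R^3}\big\{d|n^\alpha|^2+(1+n)|v^\alpha|^2+|E^\alpha|^2+|B^\alpha|^2\big\}\,dx=(1+O(\eps))\|u\|_{H^N}^2
\]
satisfies $|\p_t\mathcal E|\lesssim\mathcal A\mathcal E$.

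Next we apply $\p^\alpha$, $|\alpha|\le2$, to \eqref{vort} and test against $\p^\alpha Y$. The term $v\cdot\nabla\p^\alpha Y$ is integrated by parts. All the others have the form $\p^{\alpha_1}\nabla v\cdot\p^{\alpha_2}Y$ with $|\alpha_1|+|\alpha_2|\le2$. Splitting $v$ according to $u=U+\Gamma$, and using $H^2\subset L^\infty$ and $H^1\subset L^4$ for the second part, we bound them in $L^2$ by $C\mathcal A\|Y\|_{H^2}$. Thus $|\p_t\|Y\|_{H^2}^2|\lesssim\mathcal A\|Y\|_{H^2}^2$.

By \eqref{decay2} and Gronwall's inequality, $\|u\|_{H^N}$ and $\|Y\|_{H^2}$ grow on $[0,T]$ by a factor of at most $1+O(\eps)$.
\end{proof}

\subsection{The rotation vector-fields}
Angular regularity plays no part in the bootstrap. It persists by the linear theory.

\begin{lemma}\label{Rotations}
Let $u\in C([0,T]:H^N)$ solve \eqref{EM}, with $|n|\le1/2$ and $u(0)\in\mathcal H^N$. Then $u\in C([0,T]:\mathcal H^N)$.
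\end{lemma}

\begin{proof}
Let rotations act on $n$ as a scalar and on $v,E,B$ as vector fields. The generators of this action are $\widetilde\Omega_j=\Omega_j+M_j$, with constant matrices $M_j$. By rotation invariance they commute with $L$, and $\widetilde\Omega_jQ(u,u')=Q(\widetilde\Omega_ju,u')+Q(u,\widetilde\Omega_ju')$. It suffices to show, by induction on $k=|\gamma|\le N$, that $z:=\widetilde\Omega^\gamma u$ belongs to $C([0,T]:H^{N-k})$. For $k\ge1$ we know that $z\in C([0,T]:L^2_{\mathrm{loc}})$, $z(0)\in H^{N-k}$, and
\begin{equation}\label{linz}
\p_tz=Lz+Q(u,z)+Q(z,u)+F.
\end{equation}
Here $F$ is a linear combination of terms $Q(\widetilde\Omega^{\gamma'}u,\widetilde\Omega^{\gamma-\gamma'}u)$ with $1\le j:=|\gamma'|\le k-1$. Multiplication maps $H^{N-j}\times H^{N-k+j-1}$ to $H^{N-k}$, because both indices are at least $N-k$ and their sum exceeds $N-k+3/2$. So $F\in C([0,T]:H^{N-k})$, by the induction hypothesis.

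The linear system \eqref{linz} has the same symmetrizer as \eqref{EM}. Up to constants, its principal coefficients are in $C([0,T]:H^N)\cap C^1([0,T]:H^{N-1})$ and the others are in $C([0,T]:H^{N-1})$. Such a system is well posed in $H^m$ for $0\le m\le N-1$, see \cite{Ka}. By finite speed of propagation, its solutions are unique in $C([0,T]:L^2_{\mathrm{loc}})$. Hence $z\in C([0,T]:H^{N-k})$.
\end{proof}

\section{Improved control of the profiles, I: reduction to free waves}\label{improve1}

To finish the proof of Proposition \ref{Bootstrap} we need the following bound.

\begin{proposition}\label{Increment}
Under the hypotheses of Proposition \ref{Bootstrap}, for $0\le s\le t\le T$ and $\sigma\in\mathcal P$,
\[
\|V_\sigma(t)-V_\sigma(s)\|_{L^2}\lesssim\eps^2\la s\ra^{-a}.
\]
\end{proposition}

We deduce it from an estimate that does not involve the nonlinear solution. Fix $\sigma,\mu,\nu\in\mathcal P$ and $|\alpha|\le1$. For scalar functions $g,h$, independent of time, let
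\begin{equation*}
\mathcal B_q[g,h]:=\int_\R q(s)\,e^{is\Lambda_\sigma}\big(e^{-is\Lambda_\mu}g\cdot\p^\alpha e^{-is\Lambda_\nu}h\big)\,ds.
\end{equation*}

\begin{proposition}\label{Bilinear}
If $\tau\ge1$ and $I\subseteq[\tau,2\tau]$ is an interval, then
\[
\|\mathcal B_{\mathbf 1_I}[g,h]\|_{L^2}\lesssim\tau^{-a}\|g\|_Z\|h\|_Z.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Increment}]
Times in $[0,1]$ are covered by \eqref{dtV}. By dyadic summation, it suffices to consider $s=\tau\ge1$ and $t\in I_\tau$. We freeze the profiles at time $\tau$, setting $U^*(s):=\sum_{\mu\in\mathcal P}e^{-is\Lambda_\mu}V_\mu(\tau)$, and write
\[
Q(u,u)=\big[Q(\Gamma,u)+Q(U,\Gamma)\big]+\big[Q(U-U^*,U)+Q(U^*,U-U^*)\big]+Q(U^*,U^*).
\]
We estimate the two brackets in $L^1(I_\tau:L^2)$. In each term we place $\Gamma$ or $U-U^*$ in $L^\infty_tH^1$, and the other factor in $L^1_tW^{1,\infty}$. By \eqref{GammaBd} and \eqref{decay2}, the first bracket is $O(\eps\tau^{-1}\cdot\eps)$. By \eqref{frozen}, \eqref{decay1}, and \eqref{L1}, the second is $O(\eps\tau^{-9/10}\cdot\eps\tau^{-1/10})$. Hence \eqref{Duhamel} gives
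\[
\|V_\sigma(t)-V_\sigma(\tau)\|_{L^2}\lesssim\eps^2\tau^{-1}+\Big\|\int_\tau^te^{is\Lambda_\sigma}Q(U^*,U^*)(s)\,ds\Big\|_{L^2}.
\]
The components of the last integral are linear combinations of terms $\mathcal B_{\mathbf 1_{[\tau,t]}}[g,h]$, where $g$ and $h$ are components of $V_\mu(\tau)$ and $V_\nu(\tau)$. By Lemma \ref{Zbound} and Proposition \ref{Bilinear}, they are $O(\eps^2\tau^{-a})$ in $L^2$.
\end{proof}

\section{Improved control of the profiles, II: dispersive interactions}\label{improve2}

It remains to prove Proposition \ref{Bilinear}. Given a time cutoff $q$ and a symbol $m(\xi,\eta)$, let
\begin{equation*}
\mathcal T_m[g,h](\xi):=\int_\R\int_{\R^3}q(s)e^{is\Phi(\xi,\eta)}m(\xi,\eta)\widehat g(\xi-\eta)\widehat h(\eta)\,d\eta\,ds.
\end{equation*}
The contribution of the resonances is controlled by the next lemma, which we prove in subsection \ref{resonant}.

\begin{lemma}\label{Res}
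Every point of $\mathcal R$ has a neighborhood $\mathcal U\subset\R^6$ with the following property. If $m\in C_c^\infty(\mathcal U)$, $\tau\ge1$, and $0\le q\le\mathbf 1_{[\tau,2\tau]}$, then
\[
\|\mathcal T_m[g,h]\|_{L^2}\lesssim_m\tau^{-a}\|g\|_Z\|h\|_Z.
\]
\end{lemma}

\subsection{Nonresonant interactions}

\begin{proof}[Proof of Proposition \ref{Bilinear}]
We normalize $\|g\|_Z=\|h\|_Z=1$. By \eqref{L4}, the integrand in $\mathcal B_{\mathbf 1_I}[g,h]$ is $O(\tau^{-3/2})$ in $L^2$. In particular we may assume that $\tau$ is large.

\textbf{Step 1: truncation.} Shrinking $I$ and mollifying its indicator function at scale $\tau^{1/2}$, we obtain a smooth $q$ with
\[
0\le q\le\mathbf 1_I,\qquad\|\mathbf 1_I-q\|_{L^1}\lesssim\tau^{1/2},\qquad|q^{(k)}|\lesssim_k\tau^{-k/2}.
\]
(If $|I|\le4\tau^{1/2}$ we take $q=0$.) Replacing $\mathbf 1_I$ by $q$ produces an error $O(\tau^{-1})$ in $L^2$. Next, let
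\[
R_*:=\tau^{19/20},\qquad K:=\tau^{1/100},\qquad g^\flat:=\varphi(D/K)g_{\le R_*},\qquad h^\flat:=\varphi(D/K)h_{\le R_*}.
\]
By Lemma \ref{Mult}, $\|g^\flat\|_Z\lesssim\|g_{\le R_*}\|_Z\lesssim1$. By \eqref{interp},
\[
\|g-g^\flat\|_{H^1}\lesssim R_*^{-97/100}+K^{-99}\lesssim\tau^{-9/10}.
\]
The same bounds hold for $h$. In view of \eqref{L1}, $\mathcal B_q[g-g^\flat,h]$ and $\mathcal B_q[g^\flat,h-h^\flat]$ are $O(\tau^{-1})$ in $L^2$. We are left with $\mathcal B_q[g^\flat,h^\flat]$, whose Fourier transform is a constant multiple of
\[
\mathcal T_{m_0}[g_{\le R_*},h_{\le R_*}],\qquad m_0(\xi,\eta):=(i\eta)^\alpha\varphi((\xi-\eta)/K)\varphi(\eta/K).
\]

\textbf{Step 2: removal of the resonances.} The set $\mathcal R$ is compact. We can therefore fix $\chi\in C_c^\infty(\R^6)$, equal to $1$ near $\mathcal R$, which is a finite sum of smooth functions compactly supported in neighborhoods given by Lemma \ref{Res}. For large $\tau$ the symbol $\chi m_0=(i\eta)^\alpha\chi$ does not depend on $\tau$, so it contributes $O(\tau^{-a})$. On the support of $(1-\chi)m_0$, Lemma \ref{Phase} (i) and compactness give
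\[
|\Phi|+|\nabla_\eta\Phi|\ge2\kappa,\qquad\kappa:=c_1K^{-4}=c_1\tau^{-1/25},
\]
for a small constant $c_1>0$.

\textbf{Step 3: integration by parts.} Write $(1-\chi)m_0=m_1+m_2$, where $m_1:=\varphi(\nabla_\eta\Phi/\kappa)(1-\chi)m_0$. On the support of $m_1$ we have $|\Phi|\ge\kappa$. Integrating by parts $k$ times in $s$ and using the Cauchy--Schwarz inequality in $\eta$, we get
\[
|\mathcal T_{m_1}[g_{\le R_*},h_{\le R_*}](\xi)|\lesssim_kK\tau\,(\tau^{1/2}\kappa)^{-k}.
\]

On the support of $m_2$ we have $|\nabla_\eta\Phi|\ge\kappa/2$, and we integrate by parts $k$ times in $\eta$ with the operator $(is)^{-1}|\nabla_\eta\Phi|^{-2}\nabla_\eta\Phi\cdot\nabla_\eta$. The function $\nabla_\eta\Phi$ and all its derivatives are bounded. Hence the coefficients of this operator are $O((\tau\kappa)^{-1})$, and each derivative falling on them or on $m_2$ costs $O(\kappa^{-1})$. Each derivative falling on $\widehat{g_{\le R_*}}$ or $\widehat{h_{\le R_*}}$ costs $R_*$ in $L^2$. Since $\kappa^{-1}\lesssim R_*$,
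\[
|\mathcal T_{m_2}[g_{\le R_*},h_{\le R_*}](\xi)|\lesssim_kK\tau\Big(\frac{R_*}{\tau\kappa}\Big)^k\lesssim_kK\tau^{1-k/100}.
\]
Both functions vanish for $|\xi|>2K$. For $k$ large their $L^2$ norms are thus $O(\tau^{-1})$, and the proposition follows.
\end{proof}

\subsection{Space-time resonant interactions}\label{resonant}
Near $\mathcal R$ the integral in $\eta$ oscillates like $e^{is\Psi(\xi)}$, where $\Psi(\xi)$ is the critical value of $\Phi(\xi,\cdot)$, as in \cite{DeIoPa,IoLi}. Since $\nabla\Psi\ne0$, we can use $\Psi$ as a coordinate and apply Plancherel's theorem in $s$. This device is familiar from the proof of local smoothing estimates \cite{KePoVe}.

\begin{proof}[Proof of Lemma \ref{Res}]
\textbf{Step 1: choice of the neighborhood.} Let $(\xi^0,\eta^0)\in\mathcal R$. By Lemma \ref{Phase} (ii), $(\xi,\nabla_\eta\Phi)$ is a system of coordinates near this point. There the equation $\nabla_\eta\Phi=0$ defines a smooth graph $\eta=p(\xi)$. Let $\Psi(\xi):=\Phi(\xi,p(\xi))$. Then $\nabla\Psi(\xi)=(\nabla_\xi\Phi)(\xi,p(\xi))$, and this does not vanish at $\xi^0$, again by Lemma \ref{Phase} (ii). After relabeling the axes, $|\p_{\xi_1}\Psi|\gtrsim1$ on a small cube $\mathcal Q$ centered at $\xi^0$, with sides parallel to the axes.

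The function $\p_{\xi_1}(\Phi-\Psi)$ vanishes where $\nabla_\eta\Phi=0$. By Taylor's formula in the coordinates $(\xi,\nabla_\eta\Phi)$, there are a neighborhood $\mathcal U\subset\mathcal Q\times\R^3$ of $(\xi^0,\eta^0)$ and a smooth map $X:\mathcal U\to\R^3$ such that
\begin{equation}\label{division}
\p_{\xi_1}(\Phi-\Psi)=X\cdot\nabla_\eta\Phi\qquad\text{on }\mathcal U.
\end{equation}

\textbf{Step 2: the amplitude.} Let $m\in C_c^\infty(\mathcal U)$. Suppose that $g$ and $h$ are supported in balls centered at the origin, with radii $R$ and $R'$ in either order, where $1\le R\le R'$. Define
\[
A(s,\xi):=q(s)\int_{\R^3}e^{is(\Phi(\xi,\eta)-\Psi(\xi))}F(\xi,\eta)\,d\eta,\qquad F(\xi,\eta):=m(\xi,\eta)\widehat g(\xi-\eta)\widehat h(\eta).
\]
This function vanishes for $\xi\notin\mathcal Q$. We claim that
\begin{equation}\label{amp}
\|A\|_{L^2_{s,\xi}}\lesssim\omega(R)\|g\|_{L^2}\|h\|_{L^2},\qquad\|\p_{\xi_1}A\|_{L^2_{s,\xi}}\lesssim R'\omega(R)\|g\|_{L^2}\|h\|_{L^2}.
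\end{equation}

Fix a real $\psi\in C_c^\infty$ with $\psi(\xi-\eta)\psi(\eta)=1$ on the support of $m$. Expanding $m$ in a Fourier integral shows that the bilinear operator with symbol $m$ is a superposition of products of translates. It therefore maps $L^\infty\times L^2$ and $L^2\times L^\infty$ to $L^2$. Up to a bounded factor, $A(s,\cdot)$ is the Fourier transform of this operator applied to $\psi(D)e^{-is\Lambda_\mu}g$ and $\psi(D)e^{-is\Lambda_\nu}h$. We place the factor with radius $R$ in $L^2_sL^\infty_x$, using Lemma \ref{LocStr}, and the other in $L^\infty_sL^2_x$. This gives the first bound in \eqref{amp}.

By \eqref{division}, $\p_{\xi_1}e^{is(\Phi-\Psi)}=X\cdot\nabla_\eta e^{is(\Phi-\Psi)}$. Hence
\[
\p_{\xi_1}A=q(s)\int_{\R^3}e^{is(\Phi-\Psi)}\big[\p_{\xi_1}F-\nabla_\eta\cdot(XF)\big]\,d\eta.
\]
This is a finite sum of expressions of the same form as $A$, with fixed symbols in $C_c^\infty(\mathcal U)$ and with inputs $(g,h)$, $(x_jg,h)$, or $(g,x_jh)$. The second bound in \eqref{amp} thus follows from the first.

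\textbf{Step 3: Plancherel's theorem in time.} Let $\widetilde A(\rho,\xi):=\int e^{is\rho}A(s,\xi)\,ds$, so that $\mathcal T_m[g,h](\xi)=\widetilde A(\Psi(\xi),\xi)$ on $\mathcal Q$. Write $\xi=(\xi_1,\xi')$. By the fundamental theorem of calculus,
\[
|\widetilde A(\rho,\xi)|^2\le G(\rho,\xi'):=2\int_\R\big|\widetilde A\cdot\p_{\xi_1}\widetilde A\big|(\rho,y,\xi')\,dy.
\]
For fixed $\xi'$ we change variables from $\xi_1$ to $\rho=\Psi(\xi)$. The Cauchy--Schwarz inequality and Plancherel's theorem then give
\[
\|\mathcal T_m[g,h]\|_{L^2}^2\le\int_{\mathcal Q}G(\Psi(\xi),\xi')\,d\xi\lesssim\iint G(\rho,\xi')\,d\rho\,d\xi'\lesssim\|A\|_{L^2_{s,\xi}}\|\p_{\xi_1}A\|_{L^2_{s,\xi}}.
\]
In view of \eqref{amp},
\begin{equation}\label{atoms}
\|\mathcal T_m[g,h]\|_{L^2}\lesssim(R')^{1/2}\omega(R)\|g\|_{L^2}\|h\|_{L^2}.
\end{equation}

\textbf{Step 4: summation.} For general $g,h$ with $\|g\|_Z=\|h\|_Z=1$, we apply \eqref{atoms} to each pair of dyadic pieces. Since $\|g_R\|_{L^2}+\|h_R\|_{L^2}\lesssim R^{-a}$ and $1/2<a<1$,
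\begin{align*}
\|\mathcal T_m[g,h]\|_{L^2}&\lesssim\sum_{R\le R'}(R')^{1/2-a}R^{-a}\omega(R)\lesssim\sum_RR^{1/2-2a}\omega(R)\\
&\lesssim\sum_{R\le\tau^{1/2}}\tau^{-1}R^{2-2a}+\sum_{R>\tau^{1/2}}\tau^{-1/2}R^{1-2a}\lesssim\tau^{-a}.
\end{align*}
This proves the lemma, and with it Theorems \ref{MainThm} and \ref{ILThm}.
\end{proof}

\end{document}
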